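\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Pack}{\operatorname{Pack}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$BV$- and $W^{1,1}$-extension domains in $\R^n$]{A geometric characterization of\\ $BV$- and $W^{1,1}$-extension domains in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded $BV$- and $W^{1,1}$-extension domains in every dimension by an isoperimetric inequality and a packing condition on equidistant sets. For Gromov hyperbolic domains, and so for quasiconformal images of a ball, the criterion reduces to the John condition and a bound on the size of the medial axis of the complement.
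\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. The Sobolev space $W^{1,p}(\Omega)$ carries the norm $\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}$. The space $BV(\Omega)$ consists of the integrable functions whose distributional gradient is a finite measure, and its norm is $\|u\|_{L^1(\Omega)}+\|Du\|(\Omega)$. If $X$ is one of these spaces, then $\Omega$ is an \emph{$X$-extension domain} when each $u\in X(\Omega)$ is the restriction of some $v\in X(\R^n)$ with $\|v\|_{X(\R^n)}\le C\|u\|_{X(\Omega)}$. Jones \cite{Jones} showed that uniform domains have this property for all $W^{1,p}$. For $p>1$, Haj\l asz, Koskela and Tuominen \cite{HKT} characterized the extension domains by means of maximal functions. Their method does not reach $p=1$.

At $p=1$ the problem is one about hypersurfaces. We write $P(E,G)=\|D\chi_E\|(G)$ for the perimeter of a set $E$ in $G$. The first part of the next theorem is due to Burago and Maz'ya \cite{BM}, see also \cite{KMS}, and the second to Garc\'ia-Bravo and Rajala \cite[Theorem 1.3]{GR1}.

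\begin{theorem}\label{thm:BM}
Let $\Omega\subset\R^n$ be a bounded domain.
\begin{enumerate}[\rm(1)]
\item $\Omega$ is a $BV$-extension domain if and only if there is a constant $C$ such that every $E\subset\Omega$ with $P(E,\Omega)<\infty$ agrees almost everywhere in $\Omega$ with a set $F\subset\R^n$ satisfying $P(F,\R^n)\le CP(E,\Omega)$.
\item $\Omega$ is a $W^{1,1}$-extension domain if and only if the same holds with the additional requirement $P(F,\partial\Omega)=0$.
\end{enumerate}
\end{theorem}

We call such an $F$ a \emph{perimeter extension} of $E$. Theorem \ref{thm:BM} trades one extension problem for another, and does not say for which shapes $F$ exists. For simply connected domains in the plane, this was settled by Koskela, Miranda and Shanmugalingam \cite{KMS} and by Koskela, Rajala and Zhang \cite{KRZ}.

\begin{theorem}\label{thm:planar}
A bounded simply connected domain $\Omega\subset\R^2$ is a $BV$-extension domain if and only if any two points $x,y\notin\Omega$ are joined outside $\Omega$ by a curve of length at most $C|x-y|$. It is a $W^{1,1}$-extension domain if and only if such curves can be chosen to meet $\partial\Omega$ in zero length.
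\end{theorem}

Quasiconvexity of the complementary components is also what allowed Garc\'ia-Bravo, Rajala and Zhu \cite{GRZ} to prove that both classes of bounded planar domains are bi-Lipschitz invariant. All these arguments use the fact that the boundary of a planar set is made of curves. In higher dimensions some necessary conditions are known \cite{GRT1,GRT2}, and one is left with the following.

\begin{question}\label{q:main}
Which geometric condition replaces the quasiconvexity of the complement in $\R^n$?
\end{question}

In this paper we answer Question \ref{q:main}. The condition concerns the points of space that have nearest points in two different parts of $\Omega$. We measure sets of such points by packing them with balls that are not small compared with their distance to $\Omega$. For $M\subset\R^n$, $z\in\R^n$ and $r>0$, let
\[
\Pack(M;z,r)=\sup\sum_i r_i^{\,n-1},
\]
where the supremum is over finite families of pairwise disjoint balls $B(x_i,r_i)$ with
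\[
x_i\in M\cap B(z,r)\qquad\text{and}\qquad \tfrac12\dist(x_i,\Omega)\le r_i\le r .
\]
For disjoint measurable sets $E_0,E_1\subset\Omega$ we consider the equidistant set
\[
M(E_0,E_1)=\{x\in\R^n:\ \dist(x,E_0)=\dist(x,E_1)=\dist(x,\Omega)\}.
\]
A set $E$ is \emph{$c$-thick} in a ball $U$ if $|E\cap B(x,t)|\ge ct^n$ whenever $x\in E$ and $B(x,t)\subset U$. The same inequality then holds for $x\in\overline E$. If $E_0,E_1\subset\Omega\cap U$ are both $c$-thick in $U$ and together cover almost all of $\Omega\cap U$, we call $M(E_0,E_1)$ a \emph{$c$-bisector} in $U$. Finally, $\Omega$ satisfies the \emph{isoperimetric inequality} if
\begin{equation}\label{eq:iso}
\min\{|E|,|\Omega\setminus E|\}^{\frac{n-1}n}\le C_0P(E,\Omega)\qquad\text{for all measurable }E\subset\Omega .
\end{equation}

Our first result holds for all bounded domains. It says that a bisector has to be controlled by its part inside $\Omega$.

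\begin{theorem}\label{thm:general}
Let $\Omega\subset\R^n$ be a bounded domain.
\begin{enumerate}[\rm(1)]
\item $\Omega$ is a $BV$-extension domain if and only if it satisfies the isoperimetric inequality and for every $c>0$ there is a constant $C$ such that
\begin{equation}\label{eq:bisector}
\Pack(M;z,r)\le C\big(r^{n-1}+\Hn(M\cap\Omega\cap U)\big)
\end{equation}
for every ball $U=B(z,5r)$ and every $c$-bisector $M$ in $U$.
\item $\Omega$ is a $W^{1,1}$-extension domain if and only if, in addition, $\Hn(M\cap\partial\Omega\cap U)=0$ for all bisectors for which the right-hand side of \eqref{eq:bisector} is finite.
\end{enumerate}
\end{theorem}

No test sets are needed when $\Omega$ is \emph{Gromov hyperbolic}, that is, hyperbolic in its quasihyperbolic metric. This class contains the quasiconformal images of uniform domains \cite{BHK}, and hence the domains of Theorem \ref{thm:planar}. Let $\lambda(x,y)$ be the infimum of the lengths of the curves joining $x$ to $y$ in $\Omega$. For $r>0$, let $M_r$ be the set of those $x\in\R^n$ for which there are $y_k,y_k'\in\Omega$ with
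\[
|x-y_k|\to\dist(x,\Omega),\qquad |x-y_k'|\to\dist(x,\Omega),\qquad \lambda(y_k,y_k')\ge r .
\]
This is a version, for the inner distance $\lambda$, of the filtered medial axis of Chazal and Lieutier \cite{CL}. The points of $\partial\Omega\cap\bigcup_{r>0}M_r$ are called \emph{two-sided}. Recall that $\Omega$ is a \emph{John domain} if each $x\in\Omega$ is joined to a fixed point by a curve $\gamma$ with $\operatorname{length}\gamma[x,y]\le C\dist(y,\partial\Omega)$ for all $y\in\gamma$.

\begin{theorem}\label{thm:hyperbolic}
Let $\Omega\subset\R^n$ be a bounded Gromov hyperbolic domain.
\begin{enumerate}[\rm(1)]
\item $\Omega$ is a $BV$-extension domain if and only if it is a John domain and
\begin{equation}\label{eq:medial}
\Pack(M_r;z,r)\le Cr^{n-1}\qquad\text{for all }z\in\R^n\text{ and }r>0 .
\end{equation}
\item $\Omega$ is a $W^{1,1}$-extension domain if and only if, in addition, its two-sided points form an $\Hn$-null set.
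\end{enumerate}
\end{theorem}

The proof shows that \eqref{eq:medial} is necessary without hyperbolicity. For a uniform domain only balls of radius comparable to $r$ enter \eqref{eq:medial}, so the condition is automatic. For a disk with a slit it bounds the length of the slit in every ball.

Both theorems rest on an estimate for the least area of a hypersurface that separates two thick sets. The point is the lower bound (1). The balls in a packing need not meet the separating hypersurface, and once they are enlarged to do so they may overlap at arbitrarily many scales.

\begin{theorem}\label{thm:separation}
Let $E_0,E_1\subset\Omega$ be disjoint measurable sets, $M=M(E_0,E_1)$ and $U=B(z,5r)$.
\begin{enumerate}[\rm(1)]
\item If $E_0$ and $E_1$ are $c$-thick in $U$, then every measurable $F\subset\R^n$ with $|E_1\setminus F|=|E_0\cap F|=0$ satisfies
\[
\Pack(M;z,r)\le C(n,c)\,P(F,U).
\]
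\item If $z\in\Omega$ and $E_0\cup E_1$ covers almost all of $\Omega\cap U$, then there is a set $F$ that agrees with $E_1$ almost everywhere in $\Omega\cap B(z,r/2)$ and satisfies
\[
P(F,B(z,r/2))\le C(n)\Pack(M;z,r).
\]
\end{enumerate}
\end{theorem}

We prove (1) by counting the jumps of $\chi_F$ along lines, a device of Cheeger, Kleiner and Naor \cite{CKN}. To obtain Theorem \ref{thm:general}, we then show that the sets which are hardest to extend are automatically thick. That step is modelled on the regularity of quasiminimal sets \cite{DS} and on Young's decomposition of cycles \cite{Young}.

The passage from $BV$ to $W^{1,1}$ goes through the following result. For $E\subset\Omega$ put
\[
T(E)=\Big\{x\in\partial\Omega:\ \limsup_{r\searrow0}\,r^{-n}\min\big\{|E\cap B(x,r)|,\,|(\Omega\setminus E)\cap B(x,r)|\big\}>0\Big\}.
\]

\begin{theorem}\label{thm:W11}
A bounded $BV$-extension domain $\Omega\subset\R^n$ is a $W^{1,1}$-extension domain if and only if $\Hn(T(E))=0$ for every $E\subset\Omega$ with $P(E,\Omega)<\infty$.
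\end{theorem}

Its proof pushes the boundary of a set away from $\partial\Omega$, which is one of the two steps that were left open in higher dimensions in \cite{GRZ}.

We note two consequences. A bi-Lipschitz map $f\colon\Omega\to\Omega'$ extends to the closures, preserves finiteness of the perimeter and $\Hn$-null sets, and maps $T(E)$ onto $T(f(E))$. So the condition in Theorem \ref{thm:W11} is bi-Lipschitz invariant. Next, if $P(E,\Omega)<\infty$, then the finite measure $P(E,\Omega\cap\cdot\,)$ vanishes on $\partial\Omega$. By \cite[Theorem 2.56]{AFP},
\begin{equation}\label{eq:smallper}
P(E,\Omega\cap B(x,r))=o(r^{n-1})\qquad\text{for $\Hn$-almost every }x\in\partial\Omega .
\end{equation}
If $\Omega$, with the Euclidean distance, supports a weak $(1,1)$-Poincar\'e inequality, then the minimum in the definition of $T(E)$ is at most $CrP(E,\Omega\cap B(x,Cr))$. Hence $T(E)$ is a null set. This gives the corollary below, whose two parts were proved for $n=2$ in \cite{GRZ} and \cite{GR2}, respectively.

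\begin{corollary}
A bounded $BV$-extension domain in $\R^n$ is a $W^{1,1}$-extension domain if it is a bi-Lipschitz image of a $W^{1,1}$-extension domain, or if it supports a weak $(1,1)$-Poincar\'e inequality.
\end{corollary}

We remark that nearest points are taken in the ambient space. Conditions \eqref{eq:bisector} and \eqref{eq:medial} are therefore not expressed in terms of the metric space $\Omega$ alone, and we make no claim about their bi-Lipschitz invariance for $n\ge3$.

\section{Proof of Theorem \ref{thm:separation}}\label{sec:separation}

We use the basic theory of sets of finite perimeter freely, see \cite{AFP,Maggi}. The essential boundary $\partial^MF$ is the set of points at which both $F$ and its complement have positive upper density. For open $G$ we have $P(F,G)=\Hn(\partial^MF\cap G)$, also when one side is infinite \cite[4.5.6, 4.5.11]{Federer}. We write $a\lesssim b$ for $a\le Cb$, and $tB$ for the ball concentric with $B$ and $t$ times as large.

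The invariant measure of a set $L$ of lines is
\[
\mu(L)=\int_{\mathbb S^{n-1}}\Hn\big(\{y\in e^\perp:\ y+\R e\in L\}\big)\,d\Hn(e).
\]
Suppose that $P(F,U)<\infty$. For almost every line $\ell$, the function $\chi_F$ agrees almost everywhere on $\ell\cap U$ with a step function. Let $Z_\ell$ be the finite set of its jumps. By \cite[Theorem 3.103]{AFP},
\begin{equation}\label{eq:crofton}
\int\#Z_\ell\,d\mu(\ell)\lesssim P(F,U).
\end{equation}

The next lemma shows that an empty ball touching both $E_0$ and $E_1$ leaves a mark on $F$ from which its radius can be read. Put
\[
\rho=\max\{\dist(\cdot,E_0),\dist(\cdot,E_1)\}.
\]

\begin{lemma}\label{lem:dichotomy}
In the setting of Theorem \ref{thm:separation}(1), with $P(F,U)<\infty$, there is $\tau=\tau(n,c)\in(0,1)$ with the following property. If $x\in M$, $t=\dist(x,\Omega)>0$ and $B(x,2t)\subset U$, then at least one of the following holds.
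\begin{enumerate}[\rm(a)]
\item $P\big(F,\{y\in B(x,2t):\rho(y)>\tau t\}\big)\ge\tau t^{n-1}$.
\item The lines $\ell$ with $\diam(Z_\ell\cap B(x,2t))>\tau t$ have $\mu$-measure at least $\tau t^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x=0$ and $t=1$. We first fix a small $\eta=\eta(n,c)$, and then a much smaller $\tau$. Suppose that (a) fails. Since $\rho>\tau$ on $B(0,1-\tau)$, the relative isoperimetric inequality shows that $F$ or its complement almost fills this ball. Exchanging, if necessary, $E_0$ with $E_1$ and $F$ with its complement, we get
\begin{equation}\label{eq:empty}
|F\cap B(0,1)|\lesssim\tau .
\end{equation}

Choose $a\in\overline{E_1}$ with $|a|=1$. By the thickness of $E_1$ and by \eqref{eq:empty}, both $F$ and its complement occupy a fixed portion of $B(a,\eta)$. Thus $P(F,B(a,\eta))\gtrsim\eta^{n-1}$. Since (a) fails, $\rho\le\tau$ at some point of $B(a,\eta)$. So $E_0$ meets $B(a,2\eta)$, and therefore $|E_0\cap B(a,3\eta)|\ge c\eta^n$.

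Each $q\in E_0\cap B(a,3\eta)$ has $|q|\ge1$, which gives $(q-a)\cdot a\ge-5\eta^2$. The part of $B(a,3\eta)$ where $|(q-a)\cdot a|\le5\eta^2$ has measure at most $C(n)\eta^{n+1}$. For small $\eta$, the sets
\[
G_0=\{q\in E_0\cap B(a,3\eta):\ (q-a)\cdot a\ge\eta^2\}\qquad\text{and}\qquad G_1=E_1\cap B(a,\eta^3)
\]
therefore satisfy $|G_0|\ge c\eta^n/2$ and $|G_1|\ge c\eta^{3n}$.

For $(p,q)\in G_1\times G_0$, let $\ell$ be the line through $p$ and $q$, and let $w=p+(p-q)/10\in\ell$. We have
\[
\Big|a+\frac{a-q}{10}\Big|^2\le1-\frac{\eta^2}5+\frac{9\eta^2}{100},
\]
so $|w|\le1-\eta^2/20$ for small $\eta$. Thus $w\in B(0,1)$, and neither $w$ nor $q$ is in $B(a,\eta^3)$. It follows that $\ell\cap G_1$ lies between $w$ and $q$.

Discard the pairs with $w\in F$. For fixed $p$, the corresponding points $q$ have measure $\lesssim\tau$ by \eqref{eq:empty}. Discard also the pairs with $\mathcal H^1(\ell\cap G_1)\le\tau$. For fixed $q$, the corresponding points $p$ have measure $\lesssim\tau$, by polar coordinates at $q$. If $\tau$ is small, the remaining pairs have measure at least $c^2\eta^{4n}/4$.

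By Fubini's theorem, for almost every remaining pair the step function on $\ell$ vanishes near $w$ and near $q$, and equals one on a set of length greater than $\tau$ between them. Its first and last jumps between $w$ and $q$ are then more than $\tau$ apart. Finally, by polar coordinates, the pairs in $B(0,2)\times B(0,2)$ that span a line from a given set $L$ have measure $\lesssim\mu(L)$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}(1)]
We may assume that $P(F,U)<\infty$. Let $B(x_i,r_i)$ be balls as in the definition of $\Pack(M;z,r)$, and let $t_i=\dist(x_i,\Omega)$. If $t_i\le r_i/2$, then both $E_0$ and $E_1$ occupy a fixed portion of $B(x_i,r_i)$, so $r_i^{n-1}\lesssim P(F,B(x_i,r_i))$. These balls contribute at most $CP(F,U)$. For the other balls we have $r_i/2<t_i\le2r_i$, and Lemma \ref{lem:dichotomy} applies.

If $y$ belongs to the set in (a) for the index $i$, then $\tau t_i<\rho(y)\le3t_i$ and $|y-x_i|<2t_i$. Since the balls $B(x_i,r_i)$ are disjoint, this happens for boundedly many $i$. So the balls satisfying (a) contribute at most $CP(F,U)$.

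For the balls satisfying (b) it suffices, by \eqref{eq:crofton}, to show that every finite set $Z$ satisfies
\begin{equation}\label{eq:count}
\#\{i:\ \diam(Z\cap B(x_i,2t_i))>\tau t_i\}\lesssim\#Z .
\end{equation}
Let $Z^k=Z$ for very negative $k$, and let $Z^{k+1}$ be a maximal $2^{k+1}$-separated subset of $Z^k$. Each point of $Z$ is within $2^{k+1}$ of $Z^k$. If $i$ is counted in \eqref{eq:count} and $\tau t_i/8<2^k\le\tau t_i/4$, then $B(x_i,3t_i)$ contains two points of $Z^k$. At most one of them survives to the levels $m$ with $2^m>6t_i$. Hence there are $j$ and $p$ with
\[
p\in B(x_i,3t_i)\cap(Z^j\setminus Z^{j+1})\qquad\text{and}\qquad\tau t_i/8<2^j\le6t_i .
\]
The point $p$ determines $j$. By disjointness of the balls, it arises from boundedly many $i$. This proves \eqref{eq:count}.
\end{proof}

For the second part, and again in Section \ref{sec:hyperbolic}, we use a Whitney cover that stops at a small scale. Given a ball $W$ and $\eps>0$, put
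\[
\varrho=\tfrac1{20}\max\{\eps,\dist(\cdot,\Omega)\}.
\]
Choose finitely many $x_j\in W$ such that, with $\varrho_j=\varrho(x_j)$, the balls $B_j=B(x_j,\varrho_j)$ cover $W$ and the balls $\frac15B_j$ are disjoint. Write $j\sim k$ if $2B_j$ meets $2B_k$. In that case $x_k\in5B_j$, and each $j$ has boundedly many such neighbours. Take a partition of unity $\varphi_j$ on $W$ subordinate to the balls $2B_j$, with $|\nabla\varphi_j|\lesssim1/\varrho_j$. For any numbers $v_j$, the function $v_\eps=\sum_jv_j\varphi_j$ satisfies
\begin{equation}\label{eq:whitney}
\int_W|\nabla v_\eps|\,dx\lesssim\sum_{j\sim k}\varrho_j^{\,n-1}|v_j-v_k| .
\end{equation}

\begin{lemma}\label{lem:cover}
Suppose that $y_j\in5B_j$ for $j\in J$. The radius of $B(y_j,10\varrho(y_j))$ is comparable to $\varrho_j$ and at least $\frac12\dist(y_j,\Omega)$, and these balls split into $C(n)$ disjoint families.
\end{lemma}

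\begin{proof}
The function $10\varrho$ is $\frac12$-Lipschitz. This gives the comparability, and shows that two of the balls can meet only if their radii are within a factor of three. Since the balls $\frac15B_j$ are disjoint, each of the new balls meets boundedly many others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}(2)]
We may assume that $E_0$ and $E_1$ are nonempty and that $\Pack(M;z,r)$ is finite. Let $g=\dist(\cdot,E_0)-\dist(\cdot,E_1)$. On $B(z,r)$ the smaller of these two distances is $\dist(\cdot,\Omega)$, so there $M=\{g=0\}$. Take $W=B(z,r/2)$ and $\eps<r/2$. Set $v_j=1$ if $g(x_j)\ge0$, and $v_j=0$ otherwise. Let $J$ be the set of those $j$ for which $5B_j$ meets $M$. By Lemma \ref{lem:cover},
\[
\sum_{j\in J}\varrho_j^{\,n-1}\lesssim\Pack(M;z,r).
\]

If $j\notin J$, then $g$ has constant sign on $5B_j$. Hence $v_k=v_j$ for all $k\sim j$, and $\chi_{E_1}=v_j$ almost everywhere in $\Omega\cap2B_j$. Also $\varrho_j=\eps/20$ whenever $2B_j$ meets $\Omega$. With \eqref{eq:whitney} we obtain
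\[
\int_W|\nabla v_\eps|\,dx+\frac1\eps\int_{\Omega\cap W}|v_\eps-\chi_{E_1}|\,dx\lesssim\Pack(M;z,r).
\]
As $\eps\to0$, a subsequence converges in $L^1(W)$ to a function $v$ that equals $\chi_{E_1}$ on $\Omega\cap W$. By the coarea formula we can take $F=\{v>s\}$ for a suitable $s\in(0,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}(1)}\label{sec:general}

Let $M=M(E_0,E_1)$ be a bisector in $U=B(z,5r)$. Thickness shows that $M$ and $\partial^ME_1$ coincide in $\Omega\cap U$. Consequently
\begin{equation}\label{eq:inside}
P(E_1,\Omega\cap U)=\Hn(M\cap\Omega\cap U)\quad\text{and}\quad P(E_1,\Omega)\le\Hn(M\cap\Omega\cap U)+Cr^{n-1}.
\end{equation}

\begin{proof}[Proof of necessity]
The isoperimetric inequality of $\R^n$, applied to a perimeter extension of $E$, gives \eqref{eq:iso}. Theorem \ref{thm:separation}(1), applied to a perimeter extension of $E_1$, gives \eqref{eq:bisector} in view of \eqref{eq:inside}.
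\end{proof}

\begin{proof}[Proof of sufficiency]
Fix $r_0>0$ with $|B(0,r_0)|\le|\Omega|/2$. For $0<\eps<r_0$ and $u\in L^1(\Omega)$ define
\[
N(u)=\inf\Big\{\|Dv\|(\R^n)+\frac1\eps\|u-v\|_{L^1(\Omega)}:\ v\in BV_{\rm loc}(\R^n)\Big\}.
\]
This is a seminorm that vanishes on constants and satisfies $N(u)\le\eps^{-1}\|u\|_{L^1(\Omega)}$. We will find $K$, independent of $\eps$, such that
\begin{equation}\label{eq:goal}
N(\chi_E)\le KP(E,\Omega)\qquad\text{for all measurable }E\subset\Omega .
\end{equation}
This suffices. Indeed, truncate almost optimal functions $v$ to $[0,1]$, let $\eps\to0$, and take a suitable level set of a limit. The result is a perimeter extension of $E$, and Theorem \ref{thm:BM} applies.

Let $K$ be large, and let $E$ minimize $KP(E,\Omega)-N(\chi_E)$. A minimizer exists because $N$ is bounded and $L^1$-continuous on characteristic functions. The set $\Omega\setminus E$ is a minimizer as well, so all that we prove about $E$ also holds for it. We have to show that the minimum is nonnegative.

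For $x\in\Omega$ write $B_t=B(x,t)$ and $m(t)=|E\cap B_t|$. Comparing $E$ with $E\setminus B_t$, we get for almost every $t$
\begin{equation}\label{eq:upper}
P(E,\Omega\cap B_t)\le m'(t)+K^{-1}N(\chi_{E\cap B_t}).
\end{equation}
Applying \eqref{eq:iso} to $E\cap B_t$, we deduce for almost every $t\le r_0$ that
\begin{equation}\label{eq:ode}
C_0^{-1}m(t)^{\frac{n-1}n}\le2m'(t)+K^{-1}N(\chi_{E\cap B_t}).
\end{equation}

Let $E_1$ and $E_0$ be the sets of points of $\Omega$ at which $E$ has density one and zero, respectively. Put $c_0=(4nC_0)^{-n}$ and $\Lambda=\Hn(\mathbb S^{n-1})+1$. Call a radius $r\le r_0$ \emph{good} if for all $t\le r$ and $k=0,1$,
\[
|E_k\cap B(x,t)|\ge c_0t^n\ \text{ for }x\in E_k,\qquad P(E,\Omega\cap B(x,t))\le\Lambda t^{n-1}\ \text{ for }x\in\Omega .
\]
By \eqref{eq:upper} and \eqref{eq:ode}, the radius $r$ is good provided that, for all $t\le r$,
\begin{equation}\label{eq:error}
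\frac{N(\chi_{E\cap B_t})}K\le t^{n-1}\ \text{ for }x\in\Omega,\qquad
\frac{N(\chi_{E\cap B_t})}K\le\frac{m(t)^{\frac{n-1}n}}{2C_0}\ \text{ for }x\in E_1,
\end{equation}
and likewise for $\Omega\setminus E$. Indeed, $m'(t)\le(\Lambda-1)t^{n-1}$, and for $x\in E_1$ we get $m>0$ and $(m^{1/n})'\ge(4nC_0)^{-1}$.

We prove \eqref{eq:error} by induction on the scale. For $t\le\eps$ we have
\[
N(\chi_{E\cap B_t})\le m(t)/\eps\le C(n)\,m(t)^{\frac{n-1}n},
\]
so \eqref{eq:error} holds if $K$ is large. Suppose that it holds up to a radius $r<r_0$, so that $r$ is good. Then $E_0$ and $E_1$ are $20^{-n}c_0$-thick in $B(x,20r)$, and $P(E,\Omega\cap B(x,20r))\le C(n)r^{n-1}$. By \eqref{eq:inside}, \eqref{eq:bisector} and Theorem \ref{thm:separation}(2), used with $4r$ in place of $r$, there is a set $F$ that agrees with $E$ in $\Omega\cap B(x,2r)$ and has $P(F,B(x,2r))\lesssim r^{n-1}$. Therefore
\[
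N(\chi_{E\cap B_t})\le P(F\cap B_t,\R^n)\le C_1r^{n-1}\qquad\text{for }t\le2r,
\]
where $C_1$ does not depend on $K$, $\eps$ or $r$. For $t\ge r$ and $x\in E_1$ we have $m(t)\ge c_0r^n$. So if $K$ is large in terms of $C_1$, $C_0$ and $n$, then \eqref{eq:error} holds up to $\min\{2r,r_0\}$. After finitely many steps we find that $r_0$ is good.

It follows that $E_0$ and $E_1$ are thick in a ball of radius $10\diam\Omega$ centred in $\Omega$, and that $P(E,\Omega)$ is bounded, both with constants depending only on $\Omega$. As above, this gives $N(\chi_E)\le C_2$ with $C_2$ independent of $K$ and $\eps$. If $E_0$ or $E_1$ is empty, the minimum is zero. Otherwise both sets have measure at least $c_0r_0^n$, so \eqref{eq:iso} gives $KP(E,\Omega)\ge C_2$ for large $K$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorems \ref{thm:W11} and \ref{thm:general}(2)}\label{sec:W11}

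We start with a well-known consequence of \eqref{eq:iso}. Let $D(x,t)=\{y\in\Omega:\lambda(x,y)<t\}$ denote an inner ball.

\begin{lemma}\label{lem:density}
If $\Omega$ satisfies \eqref{eq:iso}, then $(\Omega,\lambda)$ is totally bounded, and $|D(x,t)|\gtrsim t^n$ for all $x\in\Omega$ and all $t$ up to the inner diameter of $\Omega$.
\end{lemma}

\begin{proof}
Let $m(t)=|D(x,t)|$. Since $|\nabla\lambda(x,\cdot)|\le1$, the coarea formula gives $P(D(x,t),\Omega)\le m'(t)$ for almost every $t$. By \eqref{eq:iso} we get $m(t)\ge\min\{(t/nC_0)^n,|\Omega|/2\}$. Both claims follow, because $|\Omega|<\infty$.
\end{proof}

In particular $|\Omega\cap B(x,t)|\gtrsim t^n$ for $x\in\overline\Omega$ and $t\le\diam\Omega$. If $x\in\partial\Omega\setminus T(E)$, then the ratio $|E\cap B(x,t)|/|\Omega\cap B(x,t)|$ can accumulate only at $0$ and $1$ as $t\to0$. Being continuous in $t$, it converges. So
\begin{equation}\label{eq:onesided}
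\text{at each }x\in\partial\Omega\setminus T(E),\text{ either $E$ or $\Omega\setminus E$ has density zero.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:W11}]
Let $F$ be a perimeter extension of $E$, and let $\Sigma=\partial^MF\cap\partial\Omega$. Then $T(E)\subset\Sigma$, so necessity follows from Theorem \ref{thm:BM}(2).

Suppose conversely that $T(E)$ is a null set. At almost every $x\in\Sigma$ the blow-up of $F$ is a half-space. By \eqref{eq:onesided}, $\Omega$ has density zero at $x$ either in this half-space or in the opposite one. By Lemma \ref{lem:density}, no sequence in $\overline\Omega$ tends to $x$ nontangentially within that half-space. Hence there are a rational $h>0$ and a unit vector $e$, from a fixed countable dense set, such that the cone
\[
\{y\in B(x,h):\ (y-x)\cdot e>\tfrac12|y-x|\}
\]
misses $\overline\Omega$. For fixed $e$ and $h$ this is a closed condition on $x$. Up to a null set, $\Sigma$ is therefore a disjoint union of compact sets $K_i$ of positive $\Hn$-measure, each with one pair $e,h$ that works at all of its points, and with $\diam K_i<h/10$.

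Fix $i$, and use coordinates $y=(y',y_n)$ in which $e$ is vertical. The function
\[
g(y')=\min_{x\in K_i}\big(x_n+|y'-x'|\big)
\]
is $1$-Lipschitz, and by the cone condition its graph contains $K_i$. Cover the projection of $K_i$ by a finite union $V\subset\R^{n-1}$ of open cubes that lies within $h/10$ of the projection and has $\Hn(V)\le2\Hn(K_i)$. For $0<s<h/10$ let
\[
G_i=\{y:\ y'\in V,\ g(y')<y_n<g(y')+s\}.
\]
Each point of $\overline{G_i}\setminus K_i$ lies in one of the cones. Taking $s$ small, we thus have
\[
\overline{G_i}\cap\overline\Omega=K_i\subset\partial^MG_i,\qquad P(G_i,\R^n)\le6\Hn(K_i),\qquad|G_i|\le2^{-i}.
\]

Two sets of finite perimeter have parallel normals at almost every common point of their essential boundaries. So the essential boundary of their symmetric difference is, up to a null set, the symmetric difference of their essential boundaries \cite[Chapter 16]{Maggi}. The sets $F_m=F\triangle G_1\triangle\dots\triangle G_m$ therefore satisfy $P(F_m,\partial\Omega)=\sum_{i>m}\Hn(K_i)$. They converge in measure to a set $\widetilde F$ that agrees with $E$ in $\Omega$, and
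\[
P(\widetilde F\triangle F_m,\R^n)\le6\sum_{i>m}\Hn(K_i)\qquad\text{for all }m\ge0 .
\]
Taking $m=0$ gives $P(\widetilde F,\R^n)\le7P(F,\R^n)$, and letting $m\to\infty$ gives $P(\widetilde F,\partial\Omega)=0$. Now Theorem \ref{thm:BM}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
By Theorem \ref{thm:BM} and part (1), we may assume in both directions that $\Omega$ is a $BV$-extension domain. A bisector $M(E_0,E_1)$ in $U$ meets $\partial\Omega\cap U$ inside $T(E_1)$. So necessity follows from \eqref{eq:inside} and Theorem \ref{thm:W11}.

For sufficiency, suppose that $P(E,\Omega)<\infty$ and $\Hn(T(E))>0$. The measure of $T(E)$ is finite, since $E$ has a perimeter extension. By the density theorem for Hausdorff measures and by \eqref{eq:smallper}, there are a point $x$ and arbitrarily small balls $U=B(x,r)$ with
\[
\Hn(T(E)\cap U)\gtrsim r^{n-1}\qquad\text{and}\qquad P(E,\Omega\cap\overline U)=o(r^{n-1}).
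\]
Let $E^*$ minimize $P(\cdot,\Omega)$ among the subsets of $\Omega$ that agree with $E$ outside $U$. For balls contained in $U$, both $E^*$ and $\Omega\setminus E^*$ satisfy \eqref{eq:ode} without the last term. So their sets of density points in $\Omega\cap U$ are thick in $U$. They define a bisector that contains $T(E^*)\cap U$, and the hypothesis gives $\Hn(T(E^*)\cap U)=0$.

On the other hand, $P(E\triangle E^*,\Omega)\le2P(E,\Omega\cap\overline U)$. So $E\triangle E^*$ has a perimeter extension $G$ with $\Hn(\partial^MG)=o(r^{n-1})$. Outside $\partial^MG$ the set $G$ has density zero or one, and there $T(E)$ and $T(E^*)$ coincide. Hence $\Hn(T(E)\cap U)=o(r^{n-1})$, a contradiction. Theorem \ref{thm:W11} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:hyperbolic}}\label{sec:hyperbolic}

Write $\delta(y)=\dist(y,\partial\Omega)$. We use hyperbolicity only through the following result of Bonk, Heinonen and Koskela \cite{BHK}, in the form given in \cite{BB}.

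\begin{theorem}\label{thm:BHK}
Let $\Omega\subset\R^n$ be a bounded Gromov hyperbolic domain. There is a constant $C_3$ such that every quasihyperbolic geodesic $\gamma$ from $x$ to $y$ has length at most $C_3\lambda(x,y)$, and for each $z\in\gamma$ every curve from $x$ to $y$ in $\Omega$ meets $D(z,C_3\delta(z))$.
\end{theorem}

A domain is \emph{inner uniform} if any two points $x,y$ are joined in it by a curve $\gamma$ with
\[
\operatorname{length}\gamma\lesssim\lambda(x,y),\qquad\min\{\operatorname{length}\gamma[x,z],\operatorname{length}\gamma[z,y]\}\lesssim\delta(z)\quad\text{for all }z\in\gamma .
\]
The next lemma is essentially due to Buckley and Koskela \cite{BK}.

\begin{lemma}\label{lem:john}
For a bounded Gromov hyperbolic domain, the John condition, the isoperimetric inequality and inner uniformity are equivalent.
\end{lemma}

\begin{proof}
Bounded inner uniform domains are John, and John domains satisfy \eqref{eq:iso} by \cite{Bojarski}. Assume \eqref{eq:iso}, and let $\gamma,x,y,z$ be as in Theorem \ref{thm:BHK}. Put $s=C_3\delta(z)$ and $t=\min\{\lambda(x,z),\lambda(y,z)\}$. Since subarcs of $\gamma$ are geodesics, it is enough to show that $t\lesssim s$. We may assume that $t>4s$. Let $V$ be the component of $\{\lambda(z,\cdot)>s\}$ that contains $x$. It does not contain $y$. The locally Lipschitz function
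\[
u=\chi_V\min\{\lambda(z,\cdot)/s-1,\,1\}
\]
equals one on $D(x,t/2)$ and zero on $D(y,t/2)$, and $\int_\Omega|\nabla u|\lesssim s^{n-1}$. The coarea formula, \eqref{eq:iso} and Lemma \ref{lem:density} give $t^{n-1}\lesssim s^{n-1}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:hyperbolic}]
Let $\Omega$ be a $BV$-extension domain. It satisfies \eqref{eq:iso}, so it is John by Lemma \ref{lem:john}. The rest of the argument does not use hyperbolicity.

Fix $z$ and $r$. We may assume that $r$ is at most the inner diameter of $\Omega$, since otherwise $M_r$ is empty. By Lemma \ref{lem:density}, boundedly many inner balls $D_p=D(w_p,r/10)$ cover $\Omega\cap B(z,4r)$. Each $D_p$ is thick in $B(z,5r)$ with a uniform constant. Indeed, for $x\in D_p$ and $t\le5r$, moving from $x$ towards $w_p$ we find an inner ball of radius $t/100$ in $D_p\cap B(x,t)$.

Let $x\in M_r\cap B(z,r)$ with $\dist(x,\Omega)\le2r$. Passing to subsequences of $y_k$ and $y_k'$, we see that $x\in M(D_q,D_p)$ for some $p,q$ with $\lambda(w_p,w_q)\ge4r/5$. For each such pair, the coarea formula gives $t\in(r/5,r/2)$ for which $E=D(w_p,t)$ has $P(E,\Omega)\lesssim r^{n-1}$. The set $E$ contains $D_p$ and misses $D_q$. Theorem \ref{thm:separation}(1), applied to a perimeter extension of $E$, gives $\Pack(M(D_q,D_p);z,r)\lesssim r^{n-1}$. Summing over the pairs proves \eqref{eq:medial}.

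The same argument shows that $M_r\cap\partial\Omega\cap B(z,r)$ is covered by the finitely many sets $T(E)$. If $\Omega$ is a $W^{1,1}$-extension domain, these are null sets by Theorem \ref{thm:W11}.
\end{proof}

From now on $\Omega$ is inner uniform and satisfies \eqref{eq:medial}. We follow the chaining method of Jones \cite{Jones}, reflecting each Whitney ball across a nearest point. The chains may be long, and \eqref{eq:medial} will control their overlap.

\begin{lemma}\label{lem:chain}
There is $\kappa\in(0,1/10)$ with the following property. If $a,b\in\Omega$ and $0<t\le\min\{\delta(a),\delta(b)\}$, then there are balls $B^0=B(a,\kappa t),B^1,\dots,B^I=B(b,\kappa t)$, of radii $t_i$, such that:
\begin{enumerate}[\rm(i)]
\item $10B^i\subset\Omega$, $B^{i+1}\subset3B^i$ and $t_{i+1}\ge t_i/2$;
\item each interval $[s,2s]$ contains boundedly many of the $t_i$;
\item $t+\min\{|y-a|,|y-b|\}\lesssim t_i\lesssim t+\lambda(a,b)$ for $y\in3B^i$.
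\end{enumerate}
\end{lemma}

\begin{proof}
On an inner uniform curve $\gamma$ from $a$ to $b$ put
\[
h(z)=t+\min\{\operatorname{length}\gamma[a,z],\operatorname{length}\gamma[z,b]\}.
\]
Then $h\lesssim\delta$ on $\gamma$. Choose $\kappa$ with $10\kappa h\le\delta$, move along $\gamma$ in steps of length $\kappa h(z)$, and take the balls $B(z,\kappa h(z))$.
\end{proof}

Let $\Omega^*$ be the completion of $(\Omega,\lambda)$. It is compact by Lemma \ref{lem:density}, and the inclusion of $\Omega$ extends to a $1$-Lipschitz surjection $\pi\colon\Omega^*\to\overline\Omega$. For $x\in\R^n$ let
\[
\Gamma(x)=\{\xi\in\Omega^*:\ |x-\pi(\xi)|=\dist(x,\Omega)\}.
\]
This set is nonempty, and $x\in M_r$ whenever $\diam\Gamma(x)>r$.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:hyperbolic}(1)]
Let $P(E,\Omega)<\infty$ and $u=\chi_E$. Take a ball $W\supset\Omega$ of radius $\diam\Omega$, a small $\eps>0$, and the cover $B_j$ of $W$ from Section \ref{sec:separation}. For each $j$ choose $\xi_j\in\Gamma(x_j)$. By the John condition there is $a_j\in\Omega$ with $\lambda(a_j,\xi_j)\le\varrho_j$ and $\delta(a_j)\ge2c_1\varrho_j$, for a constant $c_1>0$. Let $v_j$ be the mean of $u$ over $B(a_j,c_1\varrho_j)$, and let $v_\eps=\sum_jv_j\varphi_j$. Then $0\le v_\eps\le1$, and $v_\eps\to u$ at the Lebesgue points of $u$ in $\Omega$. We will show that
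\begin{equation}\label{eq:bound}
\int_W|\nabla v_\eps|\,dx\lesssim P(E,\Omega)
\end{equation}
uniformly in $\eps$. A level set of a limit of the $v_\eps$ then extends $E$ to $W$. Since the ball $W$ is an extension domain, Theorem \ref{thm:BM} finishes the proof.

For $j\sim k$ put $s_{jk}=\lambda(\xi_j,\xi_k)$. We claim that there is a constant $A\ge5$ such that
\begin{equation}\label{eq:meets}
s_{jk}>A\varrho_j\quad\Longrightarrow\quad5B_j\cap M_{s_{jk}/A}\ne\emptyset .
\end{equation}
Let $Y$ be the union of the sets $\Gamma(x)$ over the segment $[x_j,x_k]$. Since $\pi(Y)\subset30B_j$, Lemma \ref{lem:density} shows that $Y$ is covered by a bounded number $m$ of inner balls of radius $2\varrho_j$. Take $A=8m$. The values of $\lambda(\xi_j,\cdot)$ on $Y$ include $0$ and $s_{jk}$, and lie in $m$ intervals of length $4\varrho_j$. They therefore omit an open subinterval of $[0,s_{jk}]$ of length $s_{jk}/2m$. This splits $Y$ into two compact sets $Y_1\ni\xi_j$ and $Y_2\ni\xi_k$ at distance at least $s_{jk}/2m$. The two sets
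\[
\{x\in[x_j,x_k]:\ \Gamma(x)\cap Y_l\neq\emptyset\},\qquad l=1,2,
\]
are closed and nonempty, and they cover the segment. So they have a common point, which proves \eqref{eq:meets}.

Now apply Lemma \ref{lem:chain} to $a_j$ and $a_k$, with $t=c_1\min\{\varrho_j,\varrho_k\}$, and use the Poincar\'e inequality in the balls of the chain and in the two balls that define $v_j$ and $v_k$. We obtain
\[
|v_j-v_k|\lesssim\int_{S_{jk}}\frac{d\|Du\|(y)}{(\varrho_j+|y-x_j|)^{n-1}},
\]
where
\[
S_{jk}=\big\{y\in\Omega:\ \varrho_j+|y-x_j|\le C\min\{\delta(y),\varrho_j+s_{jk}\}\big\}.
\]
By \eqref{eq:whitney}, the bound \eqref{eq:bound} follows once we show that for every $y\in\Omega$,
\begin{equation}\label{eq:congestion}
\sum_{j\sim k,\ y\in S_{jk}}\frac{\varrho_j^{\,n-1}}{(\varrho_j+|y-x_j|)^{n-1}}\lesssim1 .
\end{equation}

Consider first the pairs with $s_{jk}\le A\varrho_j$. For them $|y-x_j|\lesssim\varrho_j\lesssim\delta(y)$. Moreover either $\varrho_j=\eps/20$, or $x_j\notin\Omega$ and then $\delta(y)\le|y-x_j|\lesssim\varrho_j$. So there are boundedly many such pairs, and each contributes at most one.

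For the pairs with $s_{jk}>A\varrho_j$, the ball $5B_j$ is not contained in $\Omega$, since otherwise $s_{jk}=|x_j-x_k|<5\varrho_j$. Hence $\varrho_j+|y-x_j|$ is comparable to $\delta(y)$, and $\delta(y)\lesssim s_{jk}$. By \eqref{eq:meets}, the ball $5B_j$ contains a point $y_j\in M_r$, where $r$ is a fixed small multiple of $\delta(y)$. The balls given by Lemma \ref{lem:cover} lie in $B(y,Cr)$ and split into boundedly many disjoint families. Boundedly many of them have radius greater than $r$. To the others we apply \eqref{eq:medial}, after covering $B(y,Cr)$ by boundedly many balls of radius $r$. This gives $\sum\varrho_j^{\,n-1}\lesssim r^{n-1}\lesssim\delta(y)^{n-1}$, and \eqref{eq:congestion} follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:hyperbolic}(2)]
By part (1), $\Omega$ is a $BV$-extension domain. Let $P(E,\Omega)<\infty$. By Theorem \ref{thm:W11} it is enough to show that $x\notin T(E)$ whenever $x\in\partial\Omega$ is not two-sided and satisfies \eqref{eq:smallper}. For such $x$, the inner diameter of $\Omega\cap B(x,r)$ tends to zero with $r$.

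Fix $\tau\in(0,1)$ and let $X_r=\{a\in\Omega\cap B(x,r):\delta(a)\ge\tau r\}$. Join two points of $X_r$ by the chain of Lemma \ref{lem:chain}, with $t=\tau r$. By (iii), $3B^i\subset B(x,Ct_i/\tau)$, and $t_i\to0$ uniformly as $r\to0$. Hence $P(E,3B^i)=o(t_i^{n-1})$. By the relative isoperimetric inequality, one of the sets $E$ and $\Omega\setminus E$ fills $3B^i$ up to a fraction $o(1)$. By (i), it is the same set for all $i$. It follows that one of the two sets has measure $o(r^n)$ in $X_r$.

The boundary of a John domain is porous, so $|(\Omega\cap B(x,r))\setminus X_r|\le C\tau^\alpha r^n$ for some $\alpha>0$. Letting first $r\to0$ and then $\tau\to0$, we conclude that $x\notin T(E)$.
\end{proof}

\end{document}
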